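\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BH{\mathbb H}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\Sev{\mathcal S^{\mathrm{ev}}}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Length inequalities and bracelets]{Hyperbolic length inequalities and the bracelets basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 57K20. Secondary 57K31, 30F60, 13J30.\\
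{\em Key words and phrases: closed geodesic, Teichm\"uller space, skein algebra, positive basis.}}

\begin{abstract}
We give a necessary and sufficient combinatorial condition for one closed curve on a surface to be no longer than another in every hyperbolic metric. For a filling curve, we express the extremal length ratios and the infimal length over Teichm\"uller space through expansions in the bracelets basis of the skein algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Comparing lengths of curves}
Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic. Let $\cT$ be its Teichm\"uller space, where each boundary component may be a geodesic of any length or a cusp. By a {\em curve} we mean a non-trivial free homotopy class of unoriented loops. It may be non-simple, non-primitive or peripheral. We write $\gamma^n$ for the $n$-fold iterate of a curve $\gamma$, and $\ell_X(\gamma)$ for the length of $\gamma$ at $X\in\cT$.

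\begin{problem}\label{prob}
Characterize combinatorially the pairs of curves $\delta,\gamma$ such that $\ell_X(\delta)\le \ell_X(\gamma)$ for all $X\in\cT$.
\end{problem}

The classical sufficient condition is that $\delta$ is obtained from $\gamma$ by smoothing crossings. Smoothing strictly shortens a curve in every Riemannian metric, see \cite{NC,MT}. The condition is not necessary, as the curves of identically equal length found by Horowitz and Randol \cite{Ho,Ra} show. Further families of universal inequalities were found by Parlier, Vo and Xu \cite{PVX}. The classical necessary condition is that $i(\delta,c)\le i(\gamma,c)$ for all simple curves $c$, and examples of Leininger \cite{Lei} show that it is not sufficient. As far as we know, no combinatorial condition that is both necessary and sufficient has been given. We give one in terms of the skein algebra.

Let $\cS$ be the real skein algebra of $\Sigma$ at $q=1$. It is spanned by curve diagrams on $\Sigma$, where a crossing equals the sum of its two smoothings and a contractible embedded circle equals $-2$. The product is the union of diagrams. For a curve $\gamma$, let $[\gamma]\in\cS$ be the class of a diagram of $\gamma$ with the least number of crossings. Thus $[\gamma]^n$ is given by $n$ parallel copies of this diagram.

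Define the Chebyshev polynomials by $T_k(z+z^{-1})=z^k+z^{-k}$. An {\em integer lamination} is a formal sum $\mu=\sum k_ic_i$, possibly empty, where the $c_i$ are distinct disjoint simple curves and the $k_i$ are positive integers. Its {\em bracelet} is $B_\mu=\prod T_{k_i}([c_i])$, and its length is $\ell_X(\mu)=\sum k_i\ell_X(c_i)$. The following result of D.~Thurston confirmed a positivity conjecture of Fock and Goncharov \cite{FG}.

\begin{theorem}[{\cite[Theorems 1 and 2]{Th}}]\label{t.Thurston}
The bracelets form a basis of $\cS$. Every product of bracelets, and every element $[\gamma]$, has non-negative integer coefficients in this basis.
\end{theorem}

\begin{definition}
For $f,h\in\cS$ we write $f\preceq h$ if all the coefficients of $h-f$ in the bracelets basis are non-negative.
\end{definition}

For products of curves, this relation is checked by smoothing crossings and counting. A curve is {\em filling} if its geodesic, in a hyperbolic metric with geodesic boundary, cuts $\Sigma$ into disks and collars of boundary components. Our answer to Problem~\ref{prob} is the following.

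\begin{theorem}\label{t.main}
Fix a filling curve $\omega$. For any two curves $\delta,\gamma$ the following are equivalent.
\begin{itemize}
\item[(a)] $\ell_X(\delta)\le\ell_X(\gamma)$ for all $X\in\cT$.
\item[(b)] For every $\ve>0$ and all sufficiently large $n$,
$$[\delta]^{2n}\preceq[\gamma]^{2n}\,[\omega]^{2\lfloor \ve n\rfloor}.$$
\end{itemize}
\end{theorem}

The exponents are even because smoothing preserves homology modulo $2$. In Section~\ref{sec:main} we prove a stronger version, which compares arbitrary positive elements and covers inequalities between sums of lengths.

\begin{remark}
The factor involving $\omega$ cannot be left out. If $c$ is simple, $\delta=c$ and $\gamma=c^3$, then $T_2([c])$ occurs in $[\delta]^{2n}$ but in no power of $[\gamma]$.
\end{remark}

\begin{remark}
The criterion is asymptotic, and our proof gives no bound on $n$. We do not offer it as an algorithm: for a given pair of curves, (a) is a statement of real algebra, which is decidable by Tarski's theorem. Nor does the criterion list the pairs of identically equal length.
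\end{remark}

\subsection{Filling curves}
When $\gamma$ itself is filling, no auxiliary curve is needed, and the best constant in the comparison can be read off from iterates.

\begin{theorem}\label{t.ratio}
If $\gamma$ is a filling curve and $\delta$ is any curve, then
$$\sup_{X\in\cT}\frac{\ell_X(\delta)}{\ell_X(\gamma)}=\inf\Big\{\frac mn\ \Big|\ m,n\ge1,\ \ [\delta^n]\preceq[\gamma^m]\Big\}.$$
\end{theorem}

In particular, strict inequalities have finite certificates.

\begin{corollary}\label{c.strict}
Suppose $\Sigma$ is closed and $\gamma$ is filling. Then $[\delta^n]\preceq[\gamma^m]$ for some $1\le m<n$ if and only if $\ell_X(\delta)<\ell_X(\gamma)$ for all $X\in\cT$ and $i(\delta,\lambda)<i(\gamma,\lambda)$ for all non-zero measured laminations $\lambda$.
\end{corollary}

Hyperbolic geometry also governs the size of the individual coefficients. Fix a filling curve $\gamma$, and let $c_n(\mu)$ be the coefficient of $B_{n\mu}$ in $[\gamma]^n$.

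\begin{theorem}\label{t.growth}
Let $\gamma$ be a filling curve and $\mu$ an integer lamination with $\sup_X\ell_X(\mu)/\ell_X(\gamma)<1$. Then
$$\lim_{n\to\infty}c_{2n}(\mu)^{1/2n}=\inf_{X\in\cT}\ 2\cosh\big(\ell_X(\gamma)/2\big)\,e^{-\ell_X(\mu)/2}.$$
In particular, the infimal length $m_\gamma=\inf_X\ell_X(\gamma)$ is given by
$$2\cosh(m_\gamma/2)=\lim_{n\to\infty}c_{2n}(\emptyset)^{1/2n}.$$
\end{theorem}

The invariant $m_\gamma$ has been estimated in terms of the self-intersection number \cite{Bas,AGPS} and computed for special classes of curves \cite{GGH}. The formula above holds for every filling curve, and $c_n(\emptyset)$ is an explicit state sum. Smooth all the crossings of $n$ parallel copies of $\gamma$ in every possible way. Give each outcome a factor $-2$ for every contractible circle, and a factor $\binom{k}{k/2}$ for every maximal family of $k$ parallel non-contractible circles (zero if $k$ is odd). Then add up the results.

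For example, the figure eight on a pair of pants has $[\gamma]=xy+z$, where $x,y,z$ are the boundary curves. Here $c_{2n}(\emptyset)=\sum_j\binom{2n}{2j}\binom{2j}{j}^2\binom{2n-2j}{n-j}$, and the limit is $6$. This is the familiar trace of the figure eight on the thrice-punctured sphere.

\begin{remark}
The principle that pointwise inequalities become coefficientwise inequalities after taking large powers is not new. See Handelman \cite{Ha} for polynomials, and Strassen \cite{St}, Vrana \cite{Vr} and Fritz \cite{Fr1} for preordered semirings. The closest model for our statements is Fritz's work on tensor powers of representations of $SU(n)$ \cite{Fr2}. The general theorem \cite[Theorem 7.15]{Fr1} tests an inequality at tropical points as well as at real ones. Our task is to identify the real points with $\cT$, to dispense with the tropical ones, and to show that the powers of a single filling curve contain all even bracelets.
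\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the facts about axes, traces and bracelets that we need. Theorem~\ref{t.main} is proved in Section~\ref{sec:main}, and the results on filling curves in Section~\ref{sec:filling}.

\section{Skein algebras and hyperbolic structures}\label{sec:prelim}

\subsection{Axes}
Let $\pi=\pi_1(\Sigma)$. Fix $X_0\in\cT$ without cusps. Its holonomy makes $\pi$ a Fuchsian group in which every non-trivial element is hyperbolic. Axes of elements of $\pi$ refer to this action.

\begin{lemma}\label{l.matrix}
Let $A=\mathrm{diag}(z,z^{-1})$ with $z$ real and $|z|>1$. Let $M=(m_{ij})\in SL_2(\BR)$ and $\beta(M)=m_{12}m_{21}$.
\begin{itemize}
\item[(a)] One has $\tr(AMA^{-1}M^{-1})=2-\beta(M)(z-z^{-1})^2$.
\item[(b)] One has $\beta(M)>0$ if and only if $M$ is hyperbolic and its axis crosses that of $A$. In this case $\tr(AM)$ and $\tr(AM^{-1})$ both have the sign of $\tr A\,\tr M$.
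\item[(c)] If $M$ is hyperbolic with both fixed points in $(0,\infty)$, or both in $(-\infty,0)$, then $\beta(M^k)\to-\infty$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a computation. The fixed points of $M$ are the roots of $m_{21}x^2+(m_{22}-m_{11})x-m_{12}$, whose product is $-m_{12}/m_{21}$. This gives the first assertion of (b), and shows that $\beta(M)<0$ in (c). If $\beta(M)>0$, then $m_{11}m_{22}=1+\beta(M)>0$, which gives the signs in (b). Finally, $\beta(M^k)=\beta(M)(\nu^k-\nu^{-k})^2/(\nu-\nu^{-1})^2$, where $\nu$ is an eigenvalue of $M$.
\end{proof}

\begin{lemma}\label{l.axes}
Let $a\in\pi$ be non-trivial, and let $N$ be a non-trivial normal subgroup of $\pi$.
\begin{itemize}
\item[(a)] For any $x\in\pi$, the axis of $a^kxa^l$ converges to the axis of $a$ as $k,l\to+\infty$.
\item[(b)] The group $N$ contains two elements with crossing axes. It also contains an element whose two fixed points lie strictly on the same side of the axis of $a$.
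\item[(c)] If $a$ is not peripheral, then its axis crosses the axis of some element of $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=\mathrm{diag}(z,z^{-1})$ with $|z|>1$. If $x_{11}=0$, then $x(\infty)=0$, so $a$ and $xax^{-1}$ share a fixed point. By discreteness they share their axis. Then $x$ reverses this axis and is elliptic, which is impossible. Hence $x_{11}\ne0$, and the claim follows from $z^{-k-l}a^kxa^l\to\mathrm{diag}(x_{11},0)$.

(b), (c) The limit set $\Lambda$ of $\pi$ is infinite, and it is also the limit set of $N$. The pairs of fixed points of elements of $N$ are dense in $\Lambda\times\Lambda$, see \cite[\S5.3]{Be}. This gives (b). It also gives (c), since $\Lambda$ has points on both sides of a non-peripheral axis.
\end{proof}

\subsection{Traces}
We use the following standard description of $\cS$.

\begin{proposition}[\cite{Bul,PS,Bar,BW}]\label{p.trace}
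\

\begin{itemize}
\item[(a)] Each $X\in\cT$ defines an algebra homomorphism $\cS\to\BR$, written $f\mapsto f(X)$, such that $[\gamma](X)=2\cosh(\ell_X(\gamma)/2)$ for every curve $\gamma$.
\item[(b)] The holonomy of $X_0$ has a lift $\rho_0:\pi\to SL_2(\BR)$ with the following property. Put $t_1=2$, and $t_a=s(a)[a]$ for $a\neq1$, where $s(a)$ is the sign of $\tr\rho_0(a)$. Then the $t_a$ span $\cS$, and
\begin{equation}\label{e.trace}
t_at_b=t_{ab}+t_{ab^{-1}}\qquad(a,b\in\pi).
\end{equation}
\item[(c)] For every $\BR$-algebra homomorphism $\phi:\cS\to\BC$ there is a representation $\rho:\pi\to SL_2(\BC)$ with $\phi(t_a)=\tr\rho(a)$ for all $a$.
\end{itemize}
\end{proposition}

The signs arise as follows, see also the introduction of \cite{Th}. A spin structure identifies $\cS$ with the algebra of $SL_2$-characters, so that $[a]$ is the trace of $a$ up to sign. Evaluation at $X_0$ is then the character of a lift $\rho_0$, and $[a](X_0)>0$ fixes the sign.

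The element $t_a$ is unchanged when $a$ is conjugated or inverted. From \eqref{e.trace} we get $[a^k]=T_k([a])$, and in particular $[a]^2=[a^2]+2\succeq2$. By Lemma~\ref{l.matrix}(b),
\begin{equation}\label{e.cross}
[a][b]=[ab]+[ab^{-1}]\qquad\text{if the axes of $a$ and $b$ cross.}
\end{equation}

\subsection{Bracelets}
By Theorem~\ref{t.Thurston}, the order $\preceq$ is preserved by multiplication by any $f\succeq0$. If $\mu$ has $r$ distinct components, then
\begin{equation}\label{e.size}
1\le e^{\ell_X(\mu)/2}\le B_\mu(X)\le2^re^{\ell_X(\mu)/2}.
\end{equation}
Hence $f\preceq h$ implies $f(X)\le h(X)$ for all $X\in\cT$. The identity $T_jT_k=T_{j+k}+T_{|j-k|}$ gives
\begin{equation}\label{e.add}
B_{j\mu}B_{k\mu}\succeq B_{(j+k)\mu},\qquad B_\mu^2\succeq1,\qquad[\gamma]^k\succeq[\gamma^k].
\end{equation}

The algebra $\cS$ is graded by $H_1(\Sigma;\BZ/2)$, and the elements $B_\mu$ and $t_a$ are homogeneous. Let $\Sev$ be the part of degree zero, and call its elements {\em even}. The even bracelets form a basis of $\Sev$. This subalgebra is also spanned by the $t_a$ with $a\in\pi^{(2)}$, where $\pi^{(2)}=\ker(\pi\to H_1(\Sigma;\BZ/2))$ is the subgroup generated by the squares.

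\section{Theorem \ref{t.main} and a stronger version}\label{sec:main}

We first find the homomorphisms $\Sev\to\BR$ which preserve the order, and then study the powers of a filling curve. A theorem of Krivine allows us to combine the two results.

\subsection{Positive characters}
The next statement is a variant of known characterizations of hyperbolic length functions, due to Luo \cite{Luo} and to Mart\'inez-Granado and Thurston \cite{MT}. We prove the form that we need, in which only signs are assumed.

\begin{proposition}\label{p.char}
Let $\phi:\Sev\to\BR$ be an algebra homomorphism which is non-negative on all even bracelets. Then $\phi$ is the evaluation at a point of $\cT$.
\end{proposition}

\begin{proof}
The algebra $\cS$ is generated by the elements $[a]$, whose squares are even. So it is integral over $\Sev$, and $\phi$ extends to a homomorphism $\cS\to\BC$. By \eqref{e.add}, $\phi(B_\mu)^2\ge1$, so every $\phi(B_\mu)$ is real and non-zero. If $B_\mu$ and $B_\nu$ have the same degree, then $\phi(B_\mu B_\nu)\ge0$. Thus the sign of $\phi(B_\mu)$ depends only on the degree. Since the structure constants are non-negative, this sign is a character of $H_1(\Sigma;\BZ/2)$. After twisting $\phi$ by it, we may assume that $\phi$ is positive on all bracelets.

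Let $a\ne1$. By Theorem~\ref{t.Thurston}, $T_k(\phi([a]))=\phi([a^k])\ge0$ for all $k\ge1$. This forces $\phi([a])\ge2$, because for $0<\theta\le\frac\pi2$ some $2\cos k\theta$ is negative. Let $\rho$ be given by Proposition~\ref{p.trace}(c). Then
\begin{equation}\label{e.sign}
s(a)\tr\rho(a)\ge2\qquad\text{for all }a\ne1.
\end{equation}

Suppose the axes of $a$ and $b$ cross. By Lemma~\ref{l.matrix}, the hyperbolic matrix $\rho_0(aba^{-1}b^{-1})$ has trace less than $2$, hence negative. Therefore
\begin{equation}\label{e.comm}
\tr\rho(aba^{-1}b^{-1})\le-2.
\end{equation}
In particular $\rho$ is irreducible. As its character is real, it is conjugate into $SU(2)$ or $SL_2(\BR)$, see \cite[Proposition III.1.1]{MS}. In the first case \eqref{e.sign} would make the image central. So we may assume that $\rho(\pi)\subset SL_2(\BR)$.

By \eqref{e.sign} the image contains no elliptic element. A commutator involving a parabolic or central matrix has trace at least $2$. So \eqref{e.comm} and Lemma~\ref{l.matrix} give:
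\begin{itemize}
\item[$(*)$] if the axes of $a$ and $b$ cross, then $\rho(a)$ and $\rho(b)$ are hyperbolic with crossing axes.
\end{itemize}
By $(*)$ and Lemma~\ref{l.axes}(b), the map $\pi\to PSL_2(\BR)$ induced by $\rho$ is injective. Its image is non-elementary and has no elliptic element, so it is discrete \cite[\S8.3]{Be}.

Thus $\BH^2/\rho(\pi)$ is the interior of a compact surface $\Sigma'$, and $\rho$ determines a homotopy equivalence $\Sigma'\to\Sigma$. A boundary curve of $\Sigma'$ is either parabolic, or has an axis which crosses no other axis of $\rho(\pi)$. By $(*)$ and Lemma~\ref{l.axes}(c), it is peripheral in $\Sigma$. So the homotopy equivalence can be chosen to map boundary into boundary. By Nielsen's theorem \cite[Theorem 13.1]{He}, such a homotopy equivalence between compact surfaces of negative Euler characteristic is homotopic to a homeomorphism. Transporting the metric of the convex core, we get $X\in\cT$ with $[a](X)=|\tr\rho(a)|=\phi([a])$ for all $a\neq 1$.
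\end{proof}

\subsection{Powers of a filling curve}

\begin{definition}
An element $g\in\Sev$ is {\em dominant} if $g\succeq2$ and every even bracelet has a non-zero coefficient in some power of $g$.
\end{definition}

If $g$ is dominant, then $g^{k+1}\succeq2g^k$. So every $x\in\Sev$ satisfies $-g^k\preceq x\preceq g^k$ for all large $k$.

\begin{proposition}\label{p.dom}
If $\omega$ is a filling curve, then $[\omega]^2$ is dominant.
\end{proposition}

Let $R\subset\Sev$ be the span of the bracelets which occur in some power of $[\omega]^2$. We have to show that $R=\Sev$. There is no cancellation in products of bracelets, so $R$ is a subalgebra containing $1$. As it is spanned by bracelets,
\begin{equation}\label{e.her}
0\preceq f\preceq h\ \text{ and }\ h\in R\quad\Longrightarrow\quad f\in R.
\end{equation}
Let $\cC=\{a\in\pi\mid t_a\in R\}$. This set is closed under conjugation and under taking powers. We enlarge subgroups of $\pi$ contained in $\cC$ by multiplying with a crossing curve and separating the resulting terms by positivity. L\^e \cite{Le} uses products with a crossing curve in a similar way to constrain positive bases.

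\begin{lemma}\label{l.enlarge}
Let $K$ be a subgroup of $\pi$ contained in $\cC$, and let $v\in\cC$. If the axis of $v$ crosses the axis of some $a\in K$, then the subgroup generated by $K$ and $v$ is contained in $\cC$.
\end{lemma}

\begin{proof}
Let $x\in K$ and $u_{k,l}=t_{a^kxa^lv}$. By Lemma~\ref{l.axes}(a), the axis of $y=a^kxa^l\in K$ crosses that of $v$ when $k$ and $l$ are both large. Since $[y][v]\in R$, we get $u_{k,l}=\pm[yv]\in R$ from \eqref{e.cross} and \eqref{e.her}. By \eqref{e.trace},
$$u_{k-1,l}=t_au_{k,l}-u_{k+1,l},\qquad u_{k,l-1}=t_au_{k,l}-u_{k,l+1}.$$
As $t_a\in R$, descending induction gives $t_{xv}=u_{0,0}\in R$. This holds for every $x\in K$, so also $t_{xv^{-1}}=t_{x^{-1}v}\in R$.

Now let $w$ be a word in $v^{\pm1}$ and elements of $K$. We show that $t_w\in R$ by induction on the number of letters $v^{\pm1}$. The case of at most one letter has been treated. Otherwise, up to conjugation and inversion, $w=vw_1vw_2$ or $w=vw_1v^{-1}w_2$. By \eqref{e.trace},
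$$t_{vw_1vw_2}=t_{vw_1}t_{vw_2}-t_{w_1w_2^{-1}},\qquad t_{vw_1v^{-1}w_2}=t_vt_{vw_1w_2}-t_{vw_1vw_2}.$$
The first identity expresses $t_{vw_1vw_2}$ through words with fewer letters $v^{\pm1}$. The second one then settles the remaining case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.dom}]
Choose an element of $\pi$ representing $\omega$, and denote it also by $\omega$. Since $t_{\omega^2}=[\omega]^2-2$, we have $\omega^2\in\cC$. By Zorn's lemma there is a subgroup $K$ which is maximal among those with $\omega^2\in K\subset\cC$. By Lemma~\ref{l.enlarge},
\begin{itemize}
\item[$(**)$] $K$ contains every $v\in\cC$ whose axis crosses the axis of an element of $K$.
\end{itemize}
Since $\omega$ is filling, the image of its geodesic carries all of $\pi$. So the preimage of this geodesic in the universal cover is connected. This preimage is the locally finite union of the axes of the conjugates of $\omega^2$. Hence any two of these axes are joined by a finite chain in which consecutive axes cross. By $(**)$, $K$ contains the normal closure $N$ of $\omega^2$.

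\smallskip
\noindent{\bf Claim.} For every $a\in\pi$ one has $a^2\in\cC$.

\noindent{\em Proof of Claim.} Assume $a\ne1$. By Lemma~\ref{l.axes}(b) there is $b\in N$ whose fixed points lie strictly on one side of the axis of $a$. By parts (a) and (c) of Lemma~\ref{l.matrix}, after replacing $b$ by a large power we have
$$\tr\rho_0(aba^{-1}b^{-1})>(\tr\rho_0(a))^2.$$
Identity \eqref{e.trace}, applied to $a$ and $ba^{-1}b^{-1}$, reads $t_a^2=t_{aba^{-1}b^{-1}}+t_{abab^{-1}}$. Evaluating at $X_0$, we see that $s(aba^{-1}b^{-1})=1$ and $s(abab^{-1})=-1$. Therefore
$$[aba^{-1}b^{-1}]=[a]^2+[abab^{-1}].$$
The left side is in $R$, because $aba^{-1}b^{-1}\in N$. By \eqref{e.her}, $[a]^2\in R$. Hence $t_{a^2}=[a]^2-2\in R$, and the claim is proved.

\smallskip
Take $b,b'\in N$ with crossing axes, and let $a\in\pi$. For large $k$ the axis of $a'=b^kab^k$ crosses that of $b'$, by Lemma~\ref{l.axes}(a). By the claim and $(**)$, $(a')^2\in K$. Since $a'\equiv a$ modulo $N$ and $N\subset K$, we get $a^2\in K$. Thus $\pi^{(2)}\subset K\subset\cC$, and $R=\Sev$.
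\end{proof}

\subsection{Strict inequalities}
We recall Krivine's representation theorem, also known as the Kadison--Dubois theorem.

\begin{theorem}[\cite{Kr}, see {\cite[Theorem 5.4.4]{Ma}}]\label{t.Krivine}
Let $\cO$ be a commutative $\BR$-algebra. Let $P\subset\cO$ be closed under addition and multiplication and contain $\BR_{\ge0}$. Assume that for every $x\in\cO$ there is an integer $C$ with $C-x\in P$. If $x\in\cO$ satisfies $\psi(x)>0$ for every algebra homomorphism $\psi:\cO\to\BR$ with $\psi(P)\subset\BR_{\ge0}$, then $x\in P$.
\end{theorem}

\begin{lemma}\label{l.strict}
Let $g$ be dominant, and let $u,v\in\Sev$ with $u\succeq0$ and $v\succeq1$. Suppose that
\begin{itemize}
\item[(i)] $u(X)<v(X)$ for all $X\in\cT$, and
\item[(ii)] $gu\preceq Cv$ for some constant $C$.
\end{itemize}
Then there is $k\ge 0$ such that $u^n\preceq g^kv^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
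The set $D=\{w\in\Sev\mid w\succeq1\}$ is closed under multiplication. Let $\cO\subset D^{-1}\Sev$ consist of the elements which can be written as $x/w$ with $w\in D$ and $-Lw\preceq x\preceq Lw$ for some integer $L$. This set is closed under addition. It is closed under multiplication because
$$2(LL'ww'\pm xx')=(Lw+x)(L'w'\pm x')+(Lw-x)(L'w'\mp x').$$
Let $P$ consist of the elements of $\cO$ which can be written as $x/w$ with $x\succeq0$ and $w\in D$. The pair $(\cO,P)$ satisfies the assumptions of Theorem~\ref{t.Krivine}. The elements $1/g$ and $gu/v$ are in $P$, the second one by (ii). So is their product $u/v$.

Let $\psi:\cO\to\BR$ be a homomorphism which is non-negative on $P$. We show that $\psi(u/v)<1$. If $\psi(1/g)=0$, then $\psi(u/v)=\psi(1/g)\psi(gu/v)=0$. Suppose $\psi(1/g)>0$. For $x\in\Sev$ we have $x/g^j\in\cO$ for all large $j$, and
$$\phi(x)=\psi(x/g^j)/\psi(1/g)^j$$
does not depend on $j$. The map $\phi$ is an algebra homomorphism, non-negative on even bracelets. By Proposition~\ref{p.char} it is the evaluation at some $X\in\cT$. From $(u/v)(v/g^j)=u/g^j$ we get $\psi(u/v)=u(X)/v(X)<1$.

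By Theorem~\ref{t.Krivine}, $1-u/v\in P$. Clearing denominators, we find $w\in D$ with $wu\preceq wv$. By induction $wu^n\preceq wv^n$ for all $n$. If $w\preceq g^k$, then $u^n\preceq wu^n\preceq g^kv^n$.
\end{proof}

\subsection{Stronger version of Theorem \ref{t.main}}
By Proposition~\ref{p.dom}, Theorem~\ref{t.main} is the case $f=[\delta]^2$, $h=[\gamma]^2$, $g=[\omega]^2$ of the next result.

\begin{theorem}\label{t.strong}
Let $g$ be dominant, and let $f,h\in\Sev$ with $f\succeq0$ and $h\succeq1$. The following are equivalent.
\begin{itemize}
\item[(a)] $f(X)\le h(X)$ for all $X\in\cT$.
\item[(b)] For every $\ve>0$ and all sufficiently large $n$, one has $f^n\preceq h^ng^{\lfloor\ve n\rfloor}$.
\end{itemize}
\end{theorem}

\begin{proof}
If (b) holds, then $f(X)\le h(X)g(X)^\ve$ for all $\ve>0$, which gives (a). Assume (a), with $f\ne0$, and fix $\ve>0$. We apply Lemma~\ref{l.strict} twice. The first application, together with the integrality of the structure constants, provides hypothesis (ii) for the second.

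\smallskip
\noindent{\bf Claim.} There are integers $n,m$ with $1\le m\le2\ve n$, and a constant $C'$, such that $gf^n\preceq C'h^ng^m$.

\noindent{\em Proof of Claim.} Let $f_0$ be the sum of the bracelets which occur in $f$. Choose $C\ge1$ with $f_0\preceq Cf$ and $f\preceq Cf_0$, and an integer $d\ge1$ with $gf_0\preceq g^d$. Then choose a real number $r>g(X_0)$ so large that
$$\eta:=2Ch(X_0)\big(g(X_0)/r\big)^\ve<1.$$
Put $v=Ch\,(1+(g/r)^d)$. Then $v\succeq1$ and $gf_0\preceq r^dv$, and $f_0(X)\le Ch(X)<v(X)$ for all $X$. By Lemma~\ref{l.strict} there is $k$ such that, for all $n$,
$$f_0^n\preceq g^kC^nh^n\sum_{j=0}^n\binom nj(g/r)^{dj}=U_n+V_n.$$
Here $U_n$ collects the terms with $dj\le\ve n$, and $V_n$ the other terms. Both are $\succeq0$, and
$$U_n\preceq(2C)^nh^ng^{k+\lfloor\ve n\rfloor},\qquad V_n(X_0)\le g(X_0)^k\eta^n.$$
Take $n$ so large that $V_n(X_0)\le\frac12$ and $k+1\le\ve n$. Every bracelet has value at least $1$ at $X_0$, so every coefficient of $V_n$ is at most $\frac12$. On the other hand, the non-zero coefficients of $f_0^n$ are positive integers. It follows that $f_0^n\preceq2U_n$. Since $f^n\preceq C^nf_0^n$, the claim holds with $m=k+1+\lfloor\ve n\rfloor$.

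\smallskip
Now apply Lemma~\ref{l.strict} to $u=f^n$ and $v=h^ng^m$. Hypothesis (ii) is the claim, and (i) follows from (a) because $g(X)\ge2$ and $m\ge1$. We get $k'$ such that $f^{nj}\preceq h^{nj}g^{mj+k'}$ for all $j$. Choose $k''$ with $f^i\preceq g^{k''}$ for $0\le i<n$. For $N=nj+i$ with $0\le i<n$, we obtain
$$f^N\preceq h^Ng^{mj+k'+k''}.$$
When $N$ is large, the exponent of $g$ is at most $3\ve N$. As $\ve$ is arbitrary, this proves (b).
\end{proof}

\begin{remark}
Theorem~\ref{t.strong} also covers sums of lengths. An inequality $\sum_{i=1}^p\ell_X(\delta_i)\le\sum_j\ell_X(\gamma_j)$ holds on $\cT$ if and only if, for every $k\ge1$, condition (a) holds for $f=\prod_i[\delta_i^k]^2$ and $h=4^p\prod_j[\gamma_j^k]^2$. This follows from $e^x\le2\cosh x\le2e^x$ for $x\ge0$.
\end{remark}

\section{Filling curves}\label{sec:filling}

\subsection{Comparison with a dominant element}
We will use Theorem~\ref{t.strong} in the following form.

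\begin{lemma}\label{l.power}
Let $g$ be dominant, let $f\in\Sev$ with $f\succeq0$, and let $0\le\alpha<\alpha'$. If $f(X)\le g(X)^\alpha$ for all $X\in\cT$, then $f^n\preceq g^{\lfloor\alpha' n\rfloor}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Choose positive integers $k,l$ and $\ve>0$ with $\alpha\le k/l$ and $(k+\ve)/l<\alpha'$. Theorem~\ref{t.strong}, applied to $f^l$ and $g^k$, gives $f^{lj}\preceq g^{kj+\lfloor\ve j\rfloor}$ for large $j$. The remaining factors $f^i$, $0\le i<l$, are bounded by a fixed power of $g$.
\end{proof}

\subsection{Proof of Theorem \ref{t.growth}}
Let $I=\inf_X[\gamma](X)e^{-\ell_X(\mu)/2}$. By Theorem~\ref{t.Thurston} and \eqref{e.size}, $[\gamma](X)^n\ge c_n(\mu)e^{n\ell_X(\mu)/2}$ for all $X$. So $c_n(\mu)\le I^n$ for all $n$.

For the lower bound, let $\theta=\sup_X\ell_X(\mu)/\ell_X(\gamma)<1$. For all $X$ we have
$$e^{\ell_X(\mu)/2}\le[\gamma](X)^\theta\qquad\text{and}\qquad I\,e^{\ell_X(\mu)/2}\le[\gamma](X).$$
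The first inequality shows that $I\ge1$. Fix $0<\tau<1$. A weighted geometric mean of the two inequalities gives
$$I^{1-\tau}e^{\ell_X(\mu)/2}\le[\gamma](X)^\alpha,\qquad\text{where }\alpha=1-\tau(1-\theta)<1.$$
Let $r$ be the number of distinct components of $\mu$, and fix $k\ge1$. Put
$$\kappa=2^{-r}I^{2k(1-\tau)},\qquad f=\kappa B_{2k\mu},\qquad g=[\gamma]^2.$$
Then $f$ is even, $g$ is dominant by Proposition~\ref{p.dom}, and $f(X)\le g(X)^{k\alpha}$ by \eqref{e.size}.

Choose $\alpha'$ with $\alpha<\alpha'<1$, and choose $l$ with $B_{2i\mu}\preceq g^l$ for $0\le i<k$. Write $n=kj+i$ with $0\le i<k$. By \eqref{e.add} and Lemma~\ref{l.power}, for all large $n$,
$$\kappa^jB_{2n\mu}\preceq f^jB_{2i\mu}\preceq g^{\lfloor\alpha' kj\rfloor+l}\preceq g^n.$$
Thus $c_{2n}(\mu)\ge\kappa^j$, and
$$\liminf_{n\to\infty}c_{2n}(\mu)^{1/2n}\ge2^{-r/2k}I^{1-\tau}.$$
It remains to let $k\to\infty$ and $\tau\to0$. \qed

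\subsection{Proof of Theorem \ref{t.ratio}}
The geodesic of a filling curve $\gamma$ crosses itself, so $m_\gamma>0$ by the collar lemma. The next lemma lets us pass from parallel copies to iterates.

\begin{lemma}\label{l.iterate}
Let $\gamma$ be a filling curve. There are infinitely many $m$ such that $y=[\gamma^{2m}]$ satisfies $y\succeq3$. For each such $m$ the element $y$ is dominant, and $[\gamma^{2mj}]\succeq(2y/3)^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We have
$$[\gamma]^{2n}=\binom{2n}{n}+\sum_{m=1}^n\binom{2n}{n-m}[\gamma^{2m}].$$
If the constant coefficients of the elements $[\gamma^{2m}]$ were bounded, then $c_{2n}(\emptyset)$ would be $O(4^n)$. This contradicts Theorem~\ref{t.growth}, since $2\cosh(m_\gamma/2)>2$. The first assertion follows.

Suppose $y\succeq3$. The curve $\gamma^{2m}$ is filling, so $y^2$ is dominant by Proposition~\ref{p.dom}. As $y$ is even, it is dominant too. Put $y_j=T_j(y)$, so that $y_0=2$ and $y_j=[\gamma^{2mj}]$ for $j\ge1$. Then $y_1\succeq y_0$. If $y_j\succeq y_{j-1}$, then
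$$y_{j+1}=yy_j-y_{j-1}\succeq(y-1)y_j\succeq\tfrac23\,y\,y_j\succeq y_j.$$
The last assertion follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ratio}]
Let $\theta=\sup_X\ell_X(\delta)/\ell_X(\gamma)$. This number is finite, because $[\delta]^2\preceq[\gamma]^{2k}$ for some $k$ and $m_\gamma>0$. If $[\delta^n]\preceq[\gamma^m]$, then $n\ell_X(\delta)\le m\ell_X(\gamma)$ for all $X$. So $\theta$ is at most the infimum in the theorem.

Conversely, let $\theta'>\theta$, and choose $\alpha$ with $\theta/\theta'<\alpha<1$. Take a large $m$ as in Lemma~\ref{l.iterate}, and put
$$n=\lfloor m/\theta'\rfloor,\qquad y=[\gamma^{2m}],\qquad f=\tfrac32[\delta^{2n}].$$
Since $\ell_X(\gamma)\ge m_\gamma>0$, once $m$ is large enough we have, for all $X\in\cT$,
$$f(X)\le3e^{n\ell_X(\delta)}\le3e^{m(\theta/\theta')\ell_X(\gamma)}\le e^{m\alpha\ell_X(\gamma)}\le y(X)^\alpha.$$
By Lemma~\ref{l.power}, $f^j\preceq y^j$ for large $j$. Now \eqref{e.add} and Lemma~\ref{l.iterate} give
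$$[\delta^{2nj}]\preceq[\delta^{2n}]^j\preceq(2y/3)^j\preceq[\gamma^{2mj}].$$
So the infimum is at most $m/n$, which tends to $\theta'$ as $m\to\infty$. Since $\theta'>\theta$ is arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.strict}]
As $\gamma$ is filling, $i(\gamma,\lambda)>0$ for every non-zero measured lamination $\lambda$. The function $\ell_X(\delta)/\ell_X(\gamma)$ extends continuously to Thurston's compactification of $\cT$, with boundary values $i(\delta,\lambda)/i(\gamma,\lambda)$, see \cite{Bo}. By compactness, all the stated inequalities hold if and only if the supremum of this function over $\cT$ is less than $1$. Now apply Theorem~\ref{t.ratio}.
\end{proof}

\end{document}
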